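\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\meas}{\mathrm{meas}}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Large values for extremal Sidon sets]{Large Values and Square-Root Cancellation for Extremal Sidon Sets}
\author{Claude}
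\date{Autonomous unpublished manuscript}

\begin{abstract}
Strengthening the Fourier uniformity theorem of Ortega and Prendiville, we prove a large values estimate for the Fourier transform of an extremal Sidon subset of $\{1,\dots,N\}$. It yields square-root cancellation in $L^p$ for every $p<6$, and up to a logarithm for $p=6$. We show that no argument using only the difference counts of the set can go beyond $p=6$. We also prove that the largest Sidon set equidistributes in smooth Bohr neighbourhoods of rank $d\geq5$ at the rate $N^{-1/(2d)}$, which no set of the same size can beat.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A set $S$ of integers is \emph{Sidon} if the differences $s-s'$, taken over ordered pairs of distinct elements of $S$, are all different. By a theorem of Erd\H{o}s and Tur\'an \cite{ET}, a Sidon subset of $[N]:=\{1,\dots,N\}$ has at most $N^{1/2}+O(N^{1/4})$ elements. Singer's construction \cite{Singer}, together with the bound of Baker, Harman and Pintz \cite{BHP} for prime gaps, shows that a largest Sidon set $S\subset[N]$ has
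\begin{equation}\label{eq:singer}
|S|\geq N^{1/2}-O(N^{21/80}).
\end{equation}
Sidon sets of size close to $N^{1/2}$ are loosely termed \emph{extremal}. This paper concerns the amount of cancellation in their exponential sums.

\begin{definition}[Balanced function and deficiency]
To a Sidon set $S\subset[N]$ we attach
\[
f:=1_S-\tfrac{|S|}{N}1_{[N]},\qquad \hat f(\alpha):=\sum_xf(x)e(\alpha x),\qquad \delta:=\Bigl(1-\tfrac{|S|}{N^{1/2}}\Bigr)_+.
\]
\end{definition}

Ortega and Prendiville proved that
\begin{equation}\label{eq:OP}
\|\hat f\|_\infty\ll N^{1/2}\Bigl(\bigl|1-\tfrac{|S|}{N^{1/2}}\bigr|+N^{-\theta}\Bigr)^{1/2},
\end{equation}
first with $\theta=1/6$ \cite[Theorem 1.2]{OP} and then with $\theta=1/4$ \cite[Theorem 6.3]{OP}. Our main result contains each of these as the case of a single frequency. Call $\Lambda\subset\T$ \emph{separated} if distinct elements of $\Lambda$ are at distance at least $1/N$.

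\begin{theorem}[Large values]\label{thm:main}
Let $S\subset[N]$ be a Sidon set and let $\Lambda\subset\T$ be a separated set of $R\geq1$ frequencies. Then
\begin{equation}\label{eq:six}
\min_{\alpha\in\Lambda}|\hat f(\alpha)|\ll R^{-1/6}N^{1/2}\bigl(\delta+N^{-1/6}\bigr)^{1/2}
\end{equation}
and
\begin{equation}\label{eq:four}
\min_{\alpha\in\Lambda}|\hat f(\alpha)|\ll N^{1/2}\bigl(R^{-1/2}\delta+N^{-1/4}\bigr)^{1/2}.
\end{equation}
Moreover, for every $p\in\{6,10,14,\dots\}$ we have
\begin{equation}\label{eq:p}
\min_{\alpha\in\Lambda}|\hat f(\alpha)|\ll R^{-1/p}N^{1/2}\Bigl(\delta+N^{-\frac14+\frac1{4(p-3)}}\Bigr)^{1/2}.
\end{equation}
All implied constants are absolute.
\end{theorem}

The factor $R^{-1/6}$ is enough to give the true order of magnitude of every moment below the sixth. By \eqref{eq:singer}, the next corollary applies to the largest Sidon subsets of $[N]$ once $N$ is large.

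\begin{corollary}[Square-root cancellation]\label{cor:moments}
Let $N\geq64$ and let $S\subset[N]$ be a Sidon set with $|S|\geq N^{1/2}-N^{1/3}$. Then
\begin{equation}\label{eq:tail}
\meas\bigl\{\alpha\in\T:|\hat f(\alpha)|\geq\lambda N^{1/4}\bigr\}\ll\lambda^{-6}\qquad(\lambda>0).
\end{equation}
Furthermore
\[
\|\hat f\|_p\asymp_pN^{1/4}\quad(2\leq p<6)\qquad\text{and}\qquad\|\hat f\|_6\ll N^{1/4}(\log N)^{1/6}.
\]
\end{corollary}

\begin{remark}
The Sidon property gives $\|\hat f\|_4\ll N^{1/4}$ immediately. Interpolating this with \eqref{eq:OP} loses a power of $N$ for every $p>4$. For instance, it gives $\int|\hat f|^6\ll N^{7/4}$ when $|S|\geq N^{1/2}$, where we obtain $N^{3/2}\log N$.
\end{remark}

\begin{remark}
Unlike in \eqref{eq:OP}, the term $N^{-1/6}$ in \eqref{eq:six} cannot be reduced. Any set as in Corollary \ref{cor:moments} has $\|\hat f\|_2\asymp\|\hat f\|_4\asymp N^{1/4}$, so $|\hat f|\gg N^{1/4}$ on a set of measure $\gg1$. Every such Sidon set therefore attains \eqref{eq:six}, up to a constant, for some $R\asymp N$.
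\end{remark}

A typical integer in $[3N]$ has about $N^{1/2}$ representations as a sum of three elements of an extremal Sidon set. The sixth moment shows that the local fluctuations of this count are of square-root size, up to a logarithm.

\begin{corollary}[Sums of three elements]\label{cor:three}
Let $S$ be as in Corollary \ref{cor:moments} and put $r_3:=1_S*1_S*1_S$. Then for every integer $|h|\leq N^{3/4}$ we have
\[
\sum_n|r_3(n+h)-r_3(n)|^2\ll N^{3/2}\log N.
\]
\end{corollary}

The best bound available from \eqref{eq:OP} is $N^{3/8}$. The fourth moment allows $\hat f$ to be this large at $N^{1/2}$ separated frequencies, and Theorem \ref{thm:main} allows far fewer.

\begin{corollary}[Exceptional frequencies]\label{cor:exceptional}\leavevmode
\begin{enumerate}[{\normalfont(i)}]
\item If $S$ is a largest Sidon subset of $[N]$, then $|\hat f|\ll N^{3/8}$ outside $O(N^{1/40})$ arcs of length $2/N$.
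\item For each $\eps>0$ there exists $c>0$ with the following property. If $S\subset[N]$ is Sidon and $|S|\geq N^{1/2}-N^{1/4}$, then $|\hat f|\leq N^{3/8-c}$ outside $O_\eps(N^{1/8+\eps})$ arcs of length $2/N$.
\end{enumerate}
\end{corollary}

The study of the distribution of extremal Sidon sets began with Erd\H{o}s and Freud \cite{EF} for intervals and Lindstr\"om \cite{Lin} for residue classes. Sharper error terms are due to Cilleruelo \cite{Cil} and Kolountzakis \cite{Kol}, and Carter, O'Bryant and Tao \cite{COT} have recently improved the constant for intervals. The estimate \eqref{eq:OP} is the Fourier input in work of Ding \cite{Ding}, and Pandey \cite{Pan} has proved an analogue in $[N]^d$. For the particular Sidon sets constructed by Ruzsa, Sanders \cite{San} evaluates all even moments of $\hat f$ using Weil's bound. We know of no earlier result giving square-root cancellation beyond the fourth moment for all extremal Sidon sets.

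\subsection{The optimal rate in Bohr neighbourhoods}

Equip $\T^d$ with the metric $\max_i\|\alpha_i-\beta_i\|_\T$. Ortega and Prendiville \cite[Corollary 1.7]{OP} deduce from \eqref{eq:OP} that the largest Sidon set is equidistributed against $K$-Lipschitz functions on $\T^d$, with error $O(K^{2/3}N^{-1/(48d)})$. Their argument treats the frequencies one at a time. Treating them together gives the correct exponent.

\begin{theorem}[Equidistribution in smooth Bohr neighbourhoods]\label{thm:bohr}
Let $S\subset[N]$ be a non-empty Sidon set, let $\alpha\in\T^d$, and let $F:\T^d\to[0,1]$ be $K$-Lipschitz with $K\geq1$. Then, with an absolute implied constant,
\[
\bigl|\E_{x\in S}F(\alpha x)-\E_{x\in[N]}F(\alpha x)\bigr|\ll\delta^{1/2}+
\begin{cases}
K^{d/4}N^{-1/8}&(d\leq3),\\
KN^{-1/8}\log N&(d=4),\\
KN^{-1/(2d)}&(d\geq5).
\end{cases}
\]
\end{theorem}

\begin{proposition}\label{prop:lower}
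Let $N\geq16$ and let $S\subset[N]$ be any set with $1\leq|S|\leq2N^{1/2}$. For all $d,K\geq1$ there exist $\alpha\in\T^d$ and a $K$-Lipschitz $F:\T^d\to[0,1]$ such that
\[
\E_{x\in S}F(\alpha x)=0\qquad\text{and}\qquad\E_{x\in[N]}F(\alpha x)\gg\min\bigl(1,KN^{-1/(2d)}\bigr).
\]
\end{proposition}

A largest Sidon set has $\delta^{1/2}\ll N^{-19/160}\leq N^{-1/10}$. So for $d\geq5$ its worst-case error has order exactly $\min(1,KN^{-1/(2d)})$, uniformly in $N$, $K$ and $d$. For $d=4$ the two bounds differ only by a logarithm, provided that $\delta\ll N^{-1/4}$.

\subsection{The limit of difference counting}

One would like to have $\|\hat f\|_\infty\ll_\eps N^{1/4+\eps}$ whenever $|S|\geq N^{1/2}$. We neither prove nor disprove this, and we do not lower the exponent $3/8$ at a single frequency. We can show that going further requires more than the difference counts of $S$.

\begin{definition}[Sidon weight]
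A function $\phi:\Z\to\R$ supported on $[N]$ is a \emph{Sidon weight} of \emph{size} $k$ if
\[
\sum_x\phi(x)=\sum_x\phi(x)^2=k\qquad\text{and}\qquad0\leq\sum_x\phi(x)\phi(x+h)\leq1\quad(h\neq0).
\]
We then write $f:=\phi-\frac kN1_{[N]}$ and $\delta:=(1-kN^{-1/2})_+$.
\end{definition}

The indicator of a Sidon set $S$ is a Sidon weight of size $|S|$. We prove Theorem \ref{thm:main} and Corollary \ref{cor:moments} for all Sidon weights, and in this class the exponents $6$ and $3/8$ are both best possible.

\begin{proposition}\label{prop:barrier}
Each of the following holds, for infinitely many $N$, for some Sidon weight on $[N]$ of size at least $N^{1/2}$.
\begin{enumerate}[{\normalfont(i)}]
\item $|\hat f|\gg N^{1/3}$ on a set of measure $\gg N^{-1/2}$.
\item $|\hat f(1/2)|\gg N^{3/8}$.
\end{enumerate}
\end{proposition}

In case (i), the bound \eqref{eq:tail} is attained with $\lambda\asymp N^{1/12}$, and $\|\hat f\|_p$ exceeds $N^{1/4}$ by a power of $N$ for every $p>6$. We do not claim that these weights can be taken to be indicator functions.

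\subsection*{Notation}
\subsubsection*{Standard conventions}
Throughout, $N\geq2$. We write $e(\beta):=e^{2\pi i\beta}$, $\T:=\R/\Z$ and $x_\pm:=\max(\pm x,0)$, and $\|\alpha\|_\T$ denotes the distance from $\alpha$ to $\Z$. Norms and convolutions are taken with counting measure on $\Z$ and Lebesgue measure on $\T$. The symbol $\E$ denotes an average over a finite set.

\subsubsection*{Asymptotic notation}
Constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise. The unsubscripted letter $C$ denotes an absolute constant which may change from line to line.

\subsubsection*{Local conventions}
For a positive integer $H$, set
\[
w_H(h):=\Bigl(1-\frac{|h|}H\Bigr)_+,\qquad D_H:=\hat1_{[H]},\qquad W_H:=\hat w_H=H^{-1}|D_H|^2.
\]
The Fej\'er kernel $W_H$ satisfies $0\leq W_H\leq H$ and $\int W_H=1$, and
\begin{equation}\label{eq:fejer}
W_H(\alpha)\geq4H/\pi^2\qquad\text{when }\|\alpha\|_\T\leq1/(2H).
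\end{equation}
We also put $\Phi_H(\alpha):=H^{-1}\min(H,\|\alpha\|_\T^{-1})^2$. Then $\Phi_H\leq H$ and $\int\Phi_H\leq4$, and $|\hat1_I|^2\leq H\Phi_H$ for every interval $I$ of at most $H$ integers.

\section{Large values}\label{sec:large}

In this section we prove Theorem \ref{thm:main}. Let $\phi$ be a Sidon weight of size $k$ and write $r(h):=\sum_x\phi(x)\phi(x+h)$. Summing over $h$ gives $k^2\leq k+2N$, so $k\leq2N^{1/2}$.

Fix an integer $H$ with $N^{3/4}\leq H\leq N$ and put $u:=\delta+H/N$. Since $N-k^2\leq2\delta N$, we have
\begin{equation}\label{eq:u}
1-\frac{k^2}{N+H}\leq2u.
\end{equation}
We record the missing differences below $H$ by setting
\[
g(0):=0,\qquad g(h):=w_H(h)\bigl(1-r(h)\bigr)\quad(h\neq0),\qquad G:=\hat g.
\]
Thus $0\leq g\leq1$, and $G$ is real and even.

The proof of \eqref{eq:OP} rests on the smallness of $G(0)$; see \cite[Lemma 2.2]{OP}. We use instead that $G$ can be large and positive only near the origin, whereas large values of $\hat f$ elsewhere make $G$ large and negative. Both facts come from twisting the moving averages of Erd\H{o}s and Tur\'an. One-sided information of this kind was also exploited by Kolountzakis \cite{Kol}.

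\begin{lemma}[Missing differences]\label{lem:missing}
For every $\alpha\in\T$ we have
\begin{equation}\label{eq:upper}
G(\alpha)\leq k+2uW_H(\alpha)
\end{equation}
and
\begin{equation}\label{eq:local}
\bigl(|\hat f|^2*W_H\bigr)(\alpha)\ll k+G_-(\alpha)+u\Phi_H(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
The functions
\[
a(x):=\sum_{n\in[H]}\phi(x+n)e(\alpha n),\qquad b(x):=\sum_{n\in[H]}f(x+n)e(\alpha n)
\]
are supported on the interval $J:=\{1-H,\dots,N\}$, which has $N+H$ elements. The mean of $a$ on $J$ is $a_0:=kD_H(\alpha)/(N+H)$. Expanding the square gives
\[
\frac1H\sum_x|a(x)|^2=\sum_hw_H(h)r(h)e(\alpha h)=k-1+W_H(\alpha)-G(\alpha).
\]
Subtracting the contribution of the mean and using \eqref{eq:u}, we obtain
\begin{equation}\label{eq:variance}
\frac1H\sum_{x\in J}|a(x)-a_0|^2\leq k-G(\alpha)+2uW_H(\alpha).
\end{equation}
The left side is non-negative, which proves \eqref{eq:upper}.

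For \eqref{eq:local}, note that $H^{-1}\sum_x|b(x)|^2=(|\hat f|^2*W_H)(\alpha)$ and that
\[
a(x)-a_0-b(x)=\frac kN\hat1_{[H]\cap([N]-x)}(\alpha)-\frac k{N+H}D_H(\alpha).
\]
When $0\leq x\leq N-H$ this equals $\frac{kH}{N(N+H)}D_H(\alpha)$. There are fewer than $2H$ other $x\in J$, and for each of them its squared modulus is at most $4k^2N^{-2}H\Phi_H(\alpha)$. Hence
\[
\frac1H\sum_{x\in J}|a(x)-a_0-b(x)|^2\leq\frac{k^2}{N^2}\Bigl(\frac{H^2}N+8H\Bigr)\Phi_H(\alpha)\ll u\Phi_H(\alpha).
\]
Now \eqref{eq:local} follows from \eqref{eq:variance}, the triangle inequality and $W_H\leq\Phi_H$.
\end{proof}

Since $H\geq N^{3/4}$ we have $uH\geq N^{1/2}\geq k/2$. Taking $\alpha=0$ in \eqref{eq:upper} therefore gives
\begin{equation}\label{eq:mass}
\sum_hg(h)\leq4uH.
\end{equation}

One may read \eqref{eq:upper} as a bound for the second eigenvalue of the Cayley graph weighted by $g$. To control the negative eigenvalues we borrow two devices from spectral graph theory: the positivity of odd traces, and the entrywise square of a positive semidefinite matrix. See Balla, R\"aty, Sudakov and Tomon \cite{BRST} for both, and \cite{JMTZ} for related work on cosine sums. Part (c) below is a form of the argument behind Johnson's bound for codes.

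\begin{lemma}[Negative values of $G$]\label{lem:negative}\leavevmode
\begin{enumerate}[{\normalfont(a)}]
\item We have $\int G^2\leq4uH$.
\item For odd $m\geq3$ we have $\int G_-^m\leq4^m\bigl(N^{(m-2)/2}uH+u^mH^{m-1}\bigr)$.
\item With $\tau:=4(uH)^{1/2}N^{1/4}$ we have $\int_{\{G\leq-\tau\}}G^2\leq16u^2H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Parseval's identity, the bound $g^2\leq g$ and \eqref{eq:mass}.

For (b), orthogonality gives
\[
\int G^m=\sum_{h_1+\dots+h_m=0}g(h_1)\dotsm g(h_m)\geq0.
\]
As $m$ is odd, this means that $\int G_-^m\leq\int G_+^m$. By \eqref{eq:upper} we have $G_+\leq\max(2k,4uW_H)$, and so
\[
G_+^m\leq(2k)^{m-2}G^2+(4uW_H)^m.
\]
It remains to integrate, using (a), $2k\leq4N^{1/2}$ and $\int W_H^m\leq H^{m-1}$.

For (c), let $P:=|G|1_{\{G\leq-\tau\}}$ and $X:=\int P^2$, so that $\int P\leq X/\tau$. Put $c(h):=\int P(\alpha)e(\alpha h)\intd\alpha$. Then $\sum_hg(h)c(h)=\int PG=-X$. By Cauchy--Schwarz and \eqref{eq:mass},
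\[
X^2\leq4uH\sum_hg(h)|c(h)|^2=4uH\iint P(\alpha)P(\beta)G(\alpha-\beta)\intd\alpha\intd\beta.
\]
Since $P\geq0$ we may insert \eqref{eq:upper}. Convolution with $W_H$ is a contraction on $L^2(\T)$, so
\[
X^2\leq4uH\bigl(kX^2\tau^{-2}+2uX\bigr)\leq\tfrac12X^2+8u^2HX.
\]
This gives $X\leq16u^2H$.
\end{proof}

To return from $G$ to $\hat f$ we use the large sieve \cite{MV}. It states that if $\Lambda$ is separated, and $Q$ is a trigonometric polynomial with frequencies in an interval of $L$ integers, then
\begin{equation}\label{eq:sieve}
\sum_{\alpha\in\Lambda}|Q(\alpha)|^2\leq(L+N)\int|Q|^2.
\end{equation}

\begin{lemma}\label{lem:transfer}
There is an absolute constant $C_0$ with the following property. Let $t\geq2N^{1/2}$, and let $\Lambda$ be a separated set on which $|\hat f|^2\geq C_0tN/H$. Then for every integer $m\geq2$ we have
\[
\sum_{\alpha\in\Lambda}|\hat f(\alpha)|^{2m}\leq C^mN^m\Bigl(u^m+H^{1-m}\int_{\{G\leq-t\}}|G|^m\Bigr).
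\]
\end{lemma}

\begin{proof}
For $\beta\in\T$ define
\[
M(\beta):=\frac HN\sum_{\substack{\alpha\in\Lambda\\\|\alpha-\beta\|_\T\leq1/(2H)}}|\hat f(\alpha)|^2.
\]
Apply \eqref{eq:sieve} to $Q(\alpha):=\hat f(\alpha)D_H(\alpha-\beta)$, for which $L\leq2N$. By \eqref{eq:fejer} this gives $M\ll|\hat f|^2*W_H$. Hence by \eqref{eq:local} there is an absolute constant $C_1$ such that
\[
M(\beta)\leq C_1\max\bigl(k,\,G_-(\beta),\,u\Phi_H(\beta)\bigr).
\]
Take $C_0:=2C_1$. If $M(\beta)\neq0$ then $M(\beta)\geq2C_1t$, so the maximum exceeds $t$, and in particular it exceeds $k$. Consequently
\[
M^m\leq C_1^m\bigl(|G|^m1_{\{G\leq-t\}}+u^m\Phi_H^m\bigr)
\]
everywhere on $\T$. On the other hand, each $\alpha\in\Lambda$ contributes to $M$ on an arc of length $1/H$, so
\[
\int M^m\geq\frac1H\Bigl(\frac HN\Bigr)^m\sum_{\alpha\in\Lambda}|\hat f(\alpha)|^{2m}.
\]
The lemma follows, since $\int\Phi_H^m\leq4H^{m-1}$.
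\end{proof}

We now choose $H$ according to the size of the values being counted.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V:=\min_{\alpha\in\Lambda}|\hat f(\alpha)|$, which we may assume is positive, and define $T$ by $V^2=2C_0TN^{1/2}$.

Suppose that $N^{-1/4}\leq\eta\leq1$, that $\eta\geq\delta$ and that $\eta\geq1/T$. Take $H:=\lceil\eta N\rceil$, so that $u\leq3\eta$. Then Lemma \ref{lem:transfer} applies with $t=2N^{1/2}$. Combining it with Lemma \ref{lem:negative}(a) gives
\begin{equation}\label{eq:A}
RV^4\ll N^2\eta,
\end{equation}
and combining it with Lemma \ref{lem:negative}(b) gives, for odd $m\geq3$,
\begin{equation}\label{eq:B}
RV^{2m}\leq C^m\bigl(N^m\eta^m+N^{1+m/2}\eta^{3-m}\bigr).
\end{equation}

We prove \eqref{eq:p}, of which \eqref{eq:six} is the case $p=6$. Write $p=2m$ with $m$ odd, and set
\[
\eta_0:=\max\Bigl(\delta,N^{-\frac{m-2}{4m-6}}\Bigr)=\max\Bigl(\delta,N^{-\frac14+\frac1{4(p-3)}}\Bigr).
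\]
This choice ensures that
\begin{equation}\label{eq:balance}
N^{1+m/2}\eta_0^{3-m}\leq N^m\eta_0^m.
\end{equation}
It suffices to show that $RV^{2m}\leq(CN\eta_0)^m$. If $T\geq1/\eta_0$, this follows from \eqref{eq:B} with $\eta=\eta_0$, together with \eqref{eq:balance}.

Suppose then that $T<1/\eta_0$. We claim that $R\ll NT^{-3}$. For $T\geq1$ this is \eqref{eq:A} with $\eta=1/T$. For $T<1$ it holds because a separated set has at most $N$ elements. Hence
\[
RV^{2m}\leq C^mN^{1+m/2}T^{m-3}\leq C^mN^{1+m/2}\eta_0^{3-m},
\]
and \eqref{eq:balance} again completes the argument.

To prove \eqref{eq:four}, take $\eta:=\max(\delta,N^{-1/4})$ and $H:=\lceil\eta N\rceil$. Then $H/N\leq u\leq2H/N$ and $u\leq3\eta$. The parameter $\tau$ of Lemma \ref{lem:negative}(c) therefore satisfies
\[
\tau\geq4N^{1/2}\qquad\text{and}\qquad\tau N/H\leq6N^{3/4}.
\]
If $V^2\leq6C_0N^{3/4}$ there is nothing to prove. Otherwise Lemma \ref{lem:transfer} applies with $t=\tau$ and $m=2$, and Lemma \ref{lem:negative}(c) gives $RV^4\ll N^2\eta^2$. Thus $V^2\ll NR^{-1/2}\eta$, which implies \eqref{eq:four}.
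\end{proof}

\section{Square-root cancellation}

In this section we deduce Corollaries \ref{cor:moments}, \ref{cor:three} and \ref{cor:exceptional}. For $V>0$, let $R(V)$ be the largest size of a separated subset of $\{|\hat f|\geq V\}$. By maximality, this level set is covered by $R(V)$ arcs of length $2/N$.

\begin{proof}[Deduction of Corollary \ref{cor:moments}]
Here $\delta\leq N^{-1/6}$, so \eqref{eq:six} gives $R(V)\ll N^{5/2}V^{-6}$. Taking $V=\lambda N^{1/4}$ proves \eqref{eq:tail}. The same bound shows that the level set is empty when $\lambda>CN^{1/6}$. Therefore, for $2\leq p\leq6$,
\[
\int|\hat f|^p\ll N^{p/4}\int_0^{CN^{1/6}}\lambda^{p-1}\min(1,\lambda^{-6})\intd\lambda,
\]
which gives the upper bounds. For the lower bound, $N\geq64$ ensures that $\frac12N^{1/2}\leq k\leq\frac14N$. Hence $\|\hat f\|_p^2\geq\|\hat f\|_2^2=k-k^2/N\gg N^{1/2}$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor:three}]
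Writing $\nu:=\frac{|S|}N1_{[N]}$, we have
\[
r_3=f*f*f+\nu*B,\qquad\text{where }B:=1_S*1_S+1_S*f+f*f.
\]
The first term satisfies $\|f*f*f\|_2^2=\|\hat f\|_6^6\ll N^{3/2}\log N$. Next, $1_S*1_S\leq2$, while $1_S*\nu$ and $\nu*\nu$ are at most $4$. Thus $\|B\|_\infty\ll1$ and
\[
|\nu*B(n+h)-\nu*B(n)|\ll|h||S|/N\ll N^{1/4}.
\]
This difference vanishes for all but $O(N)$ integers $n$, so its squares sum to $O(N^{3/2})$.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor:exceptional}]
For (i), let $V$ be a sufficiently large constant multiple of $N^{3/8}$. Then \eqref{eq:four} gives $R(V)\ll\delta^2N^{1/2}$, and $\delta\ll N^{-19/80}$ by \eqref{eq:singer}.

For (ii) we have $\delta\leq N^{-1/4}$, so \eqref{eq:p} gives
\[
R(N^{3/8-c})\leq C^pN^{\frac18+\frac3{8(p-3)}+cp}.
\]
Choose an admissible $p$ with $\frac3{8(p-3)}\leq\eps/2$, and then take $c:=\eps/(2p)$.
\end{proof}

\section{Equidistribution in Bohr neighbourhoods}

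In this section we prove Theorem \ref{thm:bohr} and Proposition \ref{prop:lower}. We first run the moving averages argument with a window of almost periods of $x\mapsto\alpha x$. The result is an analogue of the mean square estimate of Kolountzakis \cite{Kol} for residue classes.

\begin{lemma}\label{lem:window}
Let $S\subset[N]$ be Sidon, let $\alpha\in\T^d$ and let $M$ be a positive integer. Then there is a probability measure $\mu$, supported on finitely many integers $h$ with $\max_i\|\alpha_ih\|_\T\leq1/M$, such that
\[
\|f*\mu\|_1\ll N^{1/2}\bigl(\delta^{1/2}+M^{d/4}N^{-1/8}\bigr).
\]
\end{lemma}

\begin{proof}
If $M^d>N^{1/2}$, the point mass at $0$ suffices. Otherwise put $H:=\lceil M^{d/2}N^{3/4}\rceil$, so that $N^{3/4}\leq H\leq N$, and use the notation of Section \ref{sec:large} with $\phi=1_S$.

Partition $\T^d$ into $M^d$ cubes of side $1/M$. By the pigeonhole principle, there is a set $B\subset[H]$ with $|B|\geq H/M^d$ such that $\alpha B$ lies in a single cube. Let $\mu_B:=1_B/|B|$. The function $1_S*\mu_B$ is supported on $[N+H]$ and has sum $k$, and
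\[
\|1_S*\mu_B\|_2^2=\E_{b,b'\in B}\,r(b-b')\leq1+k/|B|.
\]
Subtracting the mean and using \eqref{eq:u} gives
\[
\bigl\|1_S*\mu_B-\tfrac k{N+H}1_{[N+H]}\bigr\|_2^2\leq2u+k/|B|.
\]
The function $\frac kN1_{[N]}*\mu_B-\frac k{N+H}1_{[N+H]}$ equals $\frac{kH}{N(N+H)}$ on $(H,N]$, and has modulus at most $k/N$ at the other $2H$ points of $[N+H]$. Its squared $\ell^2$ norm is thus $O(H/N)$. It follows that
\[
\|f*\mu_B\|_2^2\ll\delta+\frac HN+\frac{N^{1/2}M^d}H\ll\delta+M^{d/2}N^{-1/4}.
\]
Cauchy--Schwarz converts this into the required $\ell^1$ bound. Finally, take $\mu$ to be the uniform measure on $B-b$ for some $b\in B$. This translation does not change the norm.
\end{proof}

We combine these estimates over dyadic $M$ by chaining, an idea familiar from Dudley's work on empirical measures \cite{Dud}.

\begin{proof}[Proof of Theorem \ref{thm:bohr}]
Put $Q:=N^{1/(2d)}$. We may assume that $\delta\leq1/2$ and $\lceil K\rceil\leq Q$, since otherwise the claimed bound is $\gg1$. Let $M_j:=2^j\lceil K\rceil$ and let $J\geq0$ be maximal with $M_J\leq Q$. For $0\leq j\leq J$, let $\mu_j$ be the measure given by Lemma \ref{lem:window} with $M=M_j$. For bounded $\chi:\Z\to\R$ define
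\[
A_j\chi(x):=\sum_h\mu_j(h)\chi(x+h).
\]
The operators $A_j$ commute with one another and are contractions on $\ell^\infty$. They also satisfy
\begin{equation}\label{eq:dual}
\Bigl|\sum_xf(x)A_j\chi(x)\Bigr|\leq\|f*\mu_j\|_1\|\chi\|_\infty.
\end{equation}

Write $\psi(x):=F(\alpha x)$. The Lipschitz condition gives $\|\psi-A_j\psi\|_\infty\leq K/M_j\leq2^{-j}$. We have the telescoping identity
\[
\psi=A_0\dotsm A_J\psi+\sum_{j=1}^JA_j\dotsm A_J(\psi-A_{j-1}\psi)+(\psi-A_J\psi).
\]
Sum this against $f$. We use $\|f\|_1\leq2|S|$ for the last term and \eqref{eq:dual} for the others. Since $|S|\geq\frac12N^{1/2}$, we obtain
\[
\frac1{|S|}\Bigl|\sum_xf(x)\psi(x)\Bigr|\ll2^{-J}+\sum_{j=0}^J2^{-j}\Bigl(\delta^{1/2}+(M_j/Q)^{d/4}\Bigr).
\]
The left side is the quantity to be estimated. As $2^{-j}\leq2K/M_j$ and $M_J>Q/2$, the right side is
\[
\ll\delta^{1/2}+\frac KQ\Bigl(1+\sum_{j=0}^J(M_j/Q)^{d/4-1}\Bigr).
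\]
For $d\geq5$ the bracket is at most $1+\sum_{i\geq0}2^{-i/4}\ll1$. For $d=4$ it equals $J+2\ll\log N$. For $d\leq3$ it is $O((K/Q)^{d/4-1})$. These are the three bounds of the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Choose $\alpha\in\T^d$ uniformly at random, and set
\[
F(\beta):=\min\bigl(1,K\operatorname{dist}(\beta,\alpha S)\bigr),\qquad t:=\tfrac12(2|S|)^{-1/d}\geq\tfrac18N^{-1/(2d)}.
\]
Then $F$ is $K$-Lipschitz and vanishes on $\alpha S$. If $x\notin S$, then $\alpha(x-s)$ is uniform on $\T^d$ for each $s\in S$. Hence $\operatorname{dist}(\alpha x,\alpha S)<t$ with probability at most $|S|(2t)^d=1/2$. At least half of $[N]$ lies outside $S$, so the expected value of $\E_{x\in[N]}F(\alpha x)$ is at least $\frac14\min(1,Kt)$.
\end{proof}

\section{Sidon weights with large Fourier coefficients}

In this section we prove Proposition \ref{prop:barrier} by reversing the argument of Section \ref{sec:large}. We prescribe a periodic pattern of missing differences and build a Sidon weight around it.

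\begin{lemma}\label{lem:build}
Let $N\geq4$ and $1\leq H\leq N$, and let $n$ divide both $H$ and $N$. Let $\gamma:\Z\to[0,1]$ be even and of period $n$, with $\gamma(h)=\sum_{j\bmod n}c_je(-jh/n)$. Suppose that
\[
c_0\leq H/N\qquad\text{and}\qquad-N^{1/2}/H\leq c_j\leq N^{-1/2}\quad(j\neq0).
\]
Then there is a Sidon weight $\phi$ on $[N]$, of size at least $N^{1/2}$, such that
\begin{equation}\label{eq:peaks}
|\hat\phi(\alpha)|^2\geq\frac14\sum_{j\neq0}(c_j)_-W_N(\alpha-j/n)\qquad(\alpha\in\T).
\end{equation}
\end{lemma}

\begin{proof}
Let $k$ be the positive root of $k^2-k+1=N$. Then $k\geq N^{1/2}$ and $k-1\geq\frac12N^{1/2}$. Define
\[
r:=(k-1)1_{\{0\}}+w_N-\tfrac14(w_N-w_H)(\gamma-c_0).
\]
This function is even and supported on $(-N,N)$, and $r(0)=k$. We have $0\leq w_N(h)-w_H(h)\leq\min(w_N(h),|h|/H)$. So for $0<|h|<N$,
\[
0\leq r(h)\leq1-\frac{|h|}N+\frac{c_0|h|}{4H}\leq1.
\]
The Fourier transform of $r$ is
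\[
\hat r(\alpha)=k-1+W_N(\alpha)-\frac14\sum_{j\neq0}c_j(W_N-W_H)(\alpha-j/n).
\]
For $L\in\{H,N\}$ we have $W_L(j/n)=0$ when $j\neq0$, and hence $\hat r(0)=k-1+N=k^2$. We also have
\[
\sum_{j\bmod n}W_L(\alpha-j/n)=n\sum_{n\mid h}w_L(h)e(\alpha h)\leq L.
\]
By the hypothesis on the $c_j$, each of the sums $\sum_{j\neq0}(c_j)_+W_N(\alpha-j/n)$ and $\sum_{j\neq0}(c_j)_-W_H(\alpha-j/n)$ is thus at most $N^{1/2}$. Their contribution to $\hat r$ is absorbed by $k-1$. It follows that $\hat r$ is at least the right side of \eqref{eq:peaks}, and in particular $\hat r\geq0$.

By the Fej\'er--Riesz theorem, $\hat r=|\hat\phi|^2$ for some real $\phi$ supported on $[N]$. We choose its sign so that $\sum_x\phi(x)=k$. The autocorrelation of $\phi$ is $r$, so $\phi$ is a Sidon weight of size $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
For (ii), let $s$ be even and take $N=s^4$, $H=s^3$, $n=2$ and $\gamma(h)=(1-(-1)^h)/s$. Then $c_0=1/s$ and $c_1=-1/s$, so Lemma \ref{lem:build} gives $|\hat f(1/2)|^2=|\hat\phi(1/2)|^2\geq\frac14N^{3/4}$.

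For (i), let $s$ be a large prime and take $N=s^6$, $H=s^5$ and $n=s^4$. Let $\mathcal C\subset\F_s^4$ be the set of non-zero zeros of an elliptic quadratic form. It is classical (see \cite{CK}) that $\mathcal C\cup\{0\}$ is a union of $s^2+1$ lines through the origin. Exactly $s^2+1$ linear hyperplanes contain one of these lines, and all others contain $s+1$. Put
\[
b(\xi):=s^{-4}\sum_{x\in\mathcal C}e(\xi\cdot x/s).
\]
Summing over each line shows that $b(0)=(s-1)(s^2+1)s^{-4}\leq1/s$, and that for $\xi\neq0$ either
\[
b(\xi)=-\frac{s^2-s+1}{s^4}\qquad\text{or}\qquad b(\xi)=\frac{s-1}{s^4}.
\]
The first value is taken by $(s-1)(s^2+1)$ vectors $\xi$, which we call \emph{tangent}.

We transfer $\mathcal C$ to the integers. For $x=(x_0,\dots,x_3)\in\Z^4$ let $\ell(x):=\sum_is^ix_i$, and define
\[
\gamma(h):=\sum_{\ell(x)\equiv h\bmod n}1_{\mathcal C}(x\bmod s)\prod_{i=0}^3w_s(x_i).
\]
This function is even and non-negative. Expanding $1_{\mathcal C}$ in characters gives
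\[
c_j=\sum_{\xi\in\F_s^4}P(j,\xi)b(\xi),\qquad\text{where }P(j,\xi):=\prod_{i=0}^3\frac1sW_s\Bigl(js^{i-4}-\frac{\xi_i}s\Bigr).
\]
Here $P\geq0$ and $\sum_\xi P(j,\xi)=1$, and $P(0,0)=1$. If $j\not\equiv0\pmod n$, then one of the numbers $js^{i-4}$ is a non-integral multiple of $1/s$, so $P(j,0)=0$.

These facts have two consequences. First, replacing $1_{\mathcal C}$ by $1$ in the definition of $\gamma$ yields the constant function $1$, so $\gamma\leq1$. Secondly, $c_0=b(0)$, and every other $c_j$ is a convex combination of values $b(\xi)$ with $\xi\neq0$. Hence $-s^{-2}\leq c_j\leq s^{-3}$ for $j\neq0$, and Lemma \ref{lem:build} applies.

It remains to find many negative $c_j$. Represent a tangent vector $\xi$ by integers with $|\xi_i|\leq(s-1)/2$, and let $j:=\sum_is^{3-i}\xi_i$. Distinct $\xi$ give distinct non-zero residues $j$ modulo $n$. For each $i$ we have
\[
\Bigl\|js^{i-4}-\frac{\xi_i}s\Bigr\|_\T\leq\frac{s-1}2\bigl(s^{-2}+s^{-3}+\dots\bigr)=\frac1{2s}.
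\]
By \eqref{eq:fejer} it follows that $P(j,\xi)\geq(4/\pi^2)^4>1/40$. For large $s$ this gives
\[
c_j\leq-\tfrac1{80}s^{-2}+s^{-3}\leq-\tfrac1{160}s^{-2}.
\]
So \eqref{eq:peaks} shows that $|\hat\phi(\alpha)|\gg s^2=N^{1/3}$ whenever $\|\alpha-j/n\|_\T\leq1/(2N)$. On such an arc $\frac kN|\hat1_{[N]}(\alpha)|\ll N^{-1/2}n=s$, and hence $|\hat f(\alpha)|\gg N^{1/3}$ as well. These arcs are disjoint, and their total measure is $\gg s^3/N=N^{-1/2}$.
\end{proof}

\end{document}
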